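\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Clique numbers of matching polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two perfect matchings are adjacent vertices of the perfect matching polytope when their symmetric difference is a single cycle. We ask how many perfect matchings can be pairwise adjacent, that is, for the clique number of the graph of this polytope. For the Birkhoff polytope, which belongs to $K_{n,n}$, the known bounds were quadratic from below and exponential from above.

We prove that the Birkhoff polytope has clique number at most $(n-1)^2+2$, so the true order is $n^2$. For the complete graph $K_n$, we prove that the clique number is $2^{n^{1-o(1)}}$. The first bound comes from a parity obstruction. In the proof of the second, we avoid this obstruction with non-bipartite gadgets, which join many alternating cycles into one.
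\end{abstract}

\section{Introduction}

The perfect matching polytope of a graph is the convex hull of the incidence vectors of its perfect matchings. Linear functions can be optimized over it in polynomial time \cite{Edmonds}. For the complete bipartite graph $K_{n,n}$, it is the Birkhoff polytope of doubly stochastic matrices, and its vertices are the permutations of $n$ points.

The vertices and edges of a polytope form a graph. For matching polytopes this graph is easy to describe. Two perfect matchings are adjacent exactly when they differ in one alternating cycle \cite{BR,Chvatal}. For permutations $\sigma$ and $\tau$, the condition says that $\sigma^{-1}\tau$ is a cycle. The size of a largest set of pairwise adjacent vertices is called the clique number of the polytope.

Bondarenko proposed the clique number as a measure of the complexity of an optimization problem \cite{Bondarenko}. He defined a class of linear decision trees, called direct type, and showed that their depth is at least the clique number minus one. An account in English is in \cite{Maksimenko}. The clique number is polynomial for sorting, spanning trees, shortest paths and minimum cuts. It is superpolynomial for the travelling salesman problem, maximum cut and many other NP-hard problems \cite{Bondarenko,BN,Maksimenko}. The correspondence fails on some specially constructed problems, for example optimization over a cyclic polytope \cite{Maksimenko}.

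For the Birkhoff polytope, the order of the clique number has been open. Huang, Li, Swartz and Sze constructed cliques of size $\lfloor (n+1)^2/4\rfloor$, and computed the clique number for $n\leq 7$ \cite{HLSS}. Their upper bound for $n=2k$ is $(2k)!/(k!\,2^{k-1})$. The best earlier upper bound we know is $2^{O(n)}$. It follows from the clique--coclique inequality and the independent sets of Kane, Lovett and Rao \cite{KLR} and of Coregliano and Jeronimo \cite{CJ}. For $K_n$, the best earlier lower bound we know is the quadratic one inherited from the bipartite case.

In this paper, we decide for both polytopes whether the clique number is polynomial, and the two answers are opposite. The Birkhoff polytope has clique number at most $(n-1)^2+2$, and at most $(n-2)^2+2$ when $n$ is even. For large even $n$, the perfect matching polytope of $K_n$ has clique number at least
\[2^{\,n/2^{6\sqrt{\log n}}},\]
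and at most $2^{n/2}n^2$. Hence weighted perfect matching is a classical tractable problem for which every direct type tree has nearly exponential depth.

We explain informally where the difference comes from. The sign of a cyclic permutation is determined by the number of points it moves. For $\sigma^{-1}\tau$, both quantities are functions of low rank in $\sigma$ and $\tau$. So a clique gives a factorization of an identity matrix over $\F$ through a space of small dimension.

A general graph has no such obstruction. The smallest evidence is that four points can be paired in three ways, and any two of these pairings together form one cycle. We use this fact as follows. For each $x\in\F^L$ we define a perfect matching $M(x)$, so that the shape of $M(x)\sd M(y)$ depends only on $z=x+y$. It is a system of closed curves, cut and reconnected by local switches that read a few linear forms of $z$. The switches first organize the curves along the trees of a forest, in which one tree is distinguished. Then four parallel strands, closed off by the three pairings, attach everything to the curve of the distinguished tree exactly once.

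Section \ref{sec gadget} shows that every local switch can be realized by a gadget, through repeated use of one elementary transformation. Section \ref{sec wiring} assembles gadgets into a graph. Section \ref{sec network} designs the forest and the switches. The theorems about clique numbers are proved in Section \ref{sec clique}.

\section{Preliminary}

Logarithms are to base $2$. The symbol $\sd$ denotes symmetric difference.

\subsection{Matching polytope}

\begin{theorem}[\cite{BR,Chvatal}] \label{thm adjacent}
Two perfect matchings $M$ and $M'$ of a graph are adjacent vertices of its perfect matching polytope, if and only if $M\sd M'$ is a single cycle.
\end{theorem}

We call a set of pairwise adjacent perfect matchings a {\bf clique}. Let $\omega_B(n)$ be the largest size of a clique of perfect matchings of $K_{n,n}$. For even $n$, let $\omega_M(n)$ be the corresponding number for $K_n$.

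Suppose $G$ has an even number of vertices, at most $n$. If we add the same disjoint new edges to all members of a clique of $G$, we get a clique of $K_n$. So any such graph gives a lower bound on $\omega_M(n)$.

Equivalently, $\omega_B(n)$ is the largest size of a set of permutations of $n$ points in which $\sigma^{-1}\tau$ has exactly one cycle of length greater than one, for all distinct members $\sigma,\tau$.

\begin{theorem}[\cite{HLSS}] \label{thm known lower}
For $n\geq 10$, $\omega_B(n)\geq \lfloor (n+1)^2/4\rfloor$.
\end{theorem}

\subsection{Gadget}

Let $P$ be a finite set of even size, whose elements are called {\bf ports}. Let $\Sigma$ be a set of subsets of $P$, each of even size, which are called {\bf states}. A {\bf pairing} of a set is a partition of it into pairs.

\begin{definition}
A gadget for $(P,\Sigma)$ is a simple graph that contains $P$ among its vertices and has no edge between two ports, together with a matching $M_s$ for each $s\in\Sigma$. The matching $M_s$ covers exactly the vertices outside $s$.
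\end{definition}

The ports in $s$ will be covered by edges outside the gadget. For distinct states $s$ and $t$, the vertices in $s\sd t$ have degree $1$ in $M_s\sd M_t$, and all other vertices have degree $0$ or $2$. By a component of $M_s\sd M_t$ we always mean one that has an edge. The components are cycles and paths, and the ends of the paths give a pairing of $s\sd t$.

\subsection{Intersecting forms}

A {\bf form} is a linear function from $\F^m$ to $\F$. A set of forms is {\bf intersecting} if for any two nonzero vectors $u,v\in\F^m$, possibly equal, it contains a form $c$ with $c(u)=c(v)=1$. These sets are the linear intersecting codes. The next two lemmas are standard \cite{Miklos,CL}, and we include the short proofs.

\begin{lemma} \label{lem small code}
For every $b\geq 1$, there is an intersecting set of at most $5b$ nonzero forms on $\F^b$.
\end{lemma}

\begin{proof}
Pick $5b$ forms independently and uniformly. For fixed nonzero $u,v$, each form is $1$ on both with probability at least $1/4$. The probability that some pair is missed is at most $4^b(3/4)^{5b}=(243/256)^b<1$. The zero form can be discarded.
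\end{proof}

\begin{lemma} \label{lem product code}
Suppose $\mathcal{C}$ is intersecting on $\F^m$ and $\mathcal{G}$ is intersecting on $\F^b$. Write $z\in\F^{bm}$ as $(z^1,\ldots,z^b)$, with $z^j\in\F^m$. Then the forms
\[g(c(z^1),\ldots,c(z^b)), \qquad c\in\mathcal{C},\ g\in\mathcal{G},\]
are an intersecting set.
\end{lemma}

\begin{proof}
Given nonzero $u$ and $v$, choose nonzero blocks $u^i$ and $v^j$, and then $c\in\mathcal{C}$ with $c(u^i)=c(v^j)=1$. The vectors $(c(u^1),\ldots,c(u^b))$ and $(c(v^1),\ldots,c(v^b))$ are nonzero, so some $g\in\mathcal{G}$ is $1$ on both.
\end{proof}

\section{Elementary gadget transformation} \label{sec gadget}

We want a gadget in which the paths of every $M_s\sd M_t$ have prescribed ends, and no $M_s\sd M_t$ has a cycle. We start from a gadget with uncontrolled differences, and repair one pair of states at a time.

An edge is {\bf private to $s$} if it belongs to $M_s$ and to no other matching of the gadget. A gadget is {\bf flexible} if, for all distinct states $s$ and $t$, each component of $M_s\sd M_t$ contains an edge private to $s$ and an edge private to $t$.

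\subsection{Initial gadget}

\begin{proposition} \label{prop initial}
Every $(P,\Sigma)$ has a flexible gadget.
\end{proposition}

\begin{proof}
Let the states be $s_1,\ldots,s_m$. Take a large integer $r>m$, and new vertices $u_x,w_x$ for $x\in\mathbb{Z}_r$. The matchings $N_i=\{u_xw_{x+i} \mid x\in\mathbb{Z}_r\}$, $1\leq i\leq m$, are pairwise edge disjoint.

Split each set $P\setminus s_i$ into pairs, and select an edge of $N_i$ for each pair. Since $r$ is large, all selected edges, over all $i$, can be chosen vertex disjoint. To get $M_{s_i}$, replace each selected edge of $N_i$ by two edges, which match its two ends to the two ports of its pair.

The resulting matchings are still pairwise edge disjoint, so all their edges are private. Every edge has an end that is not a port, and such a vertex is covered by all the matchings. Hence each component of $M_s\sd M_t$ has edges from both $M_s$ and $M_t$.
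\end{proof}

\subsection{Splice}

Suppose $ab$ is private to $s$, $cd$ is private to $t$, and these edges lie in different components of $M_s\sd M_t$. In particular, $a,b,c,d$ are distinct. The {\bf splice} at these edges adds two new vertices $p,q$ and the five edges $ap,cp,bq,dq,pq$. The new matchings are
\begin{align*}
M'_s&=(M_s\setminus\{ab\})\cup\{ap,bq\},\\
M'_t&=(M_t\setminus\{cd\})\cup\{cp,dq\},\\
M'_r&=M_r\cup\{pq\}, \qquad r\in\Sigma\setminus\{s,t\}.
\end{align*}
The result is again a gadget for $(P,\Sigma)$.

\begin{proposition} \label{prop splice}
In $M_s\sd M_t$, the splice replaces the edges $ab$ and $cd$ by the paths $apc$ and $bqd$. For every other pair of states, the difference is either unchanged, or has one edge subdivided. A flexible gadget remains flexible.
\end{proposition}

\begin{proof}
The first claim is read from the definition. Let $r\notin\{s,t\}$. By privacy, $M_s\sd M_r$ contains $ab$ and does not contain $cd$. The splice replaces $ab$ by the path $apqb$. Likewise, it replaces $cd$ by $cpqd$ in $M_t\sd M_r$. For two states outside $\{s,t\}$, both matchings gain $pq$, so their difference does not change.

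Only $ab$ and $cd$ cease to be private edges. The edges $ap,bq$ are private to $s$, and $cp,dq$ are private to $t$. So a component in which $ab$ or $cd$ was subdivided still has private edges of both required kinds. A component of $M'_s\sd M'_t$ is either an unchanged old component, or passes through $p$ or $q$, where it has private edges of both kinds.
\end{proof}

\subsection{Prescribed pairings}

\begin{theorem} \label{thm gadget}
Suppose a pairing $\pi_{st}$ of $s\sd t$ is given for each unordered pair of distinct states. Then there is a gadget in which every $M_s\sd M_t$ has no cycle, and its paths join exactly the pairs of $\pi_{st}$.
\end{theorem}

\begin{proof}
Start from Proposition \ref{prop initial}. By Proposition \ref{prop splice}, splices for one pair of states change neither the number of cycles nor the pairing for any other pair. So it is enough to repair a single pair $s,t$. The gadget stays flexible, and the private edges used below always exist.

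\begin{enumerate}
\item Since $s\neq t$, the difference contains a path. While it also contains a cycle, splice an edge $ab$ of the cycle with an edge $cd$ of a path. The two components become one path, with the same ends as the old path. In this way we remove all cycles.

\item Suppose $\{u,v\}\in\pi_{st}$, but the difference has a path from $u$ to $u'$ and another path from $v$ to $v'$. Neither path joins a pair of $\pi_{st}$. Take an edge $ab$ private to $s$ on the first path, with $a$ on the side of $u$. Take an edge $cd$ private to $t$ on the second path, with $c$ on the side of $v$. After the splice, one path joins $u$ to $v$ and another joins $u'$ to $v'$. No cycle appears, and the number of correct pairs increases.
\end{enumerate}
Repeating the second step gives $\pi_{st}$.
\end{proof}

In the second step we choose freely which ends of the two edges are connected. This choice can create odd cycles in the graph, and is not available for bipartite gadgets.

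\section{Wiring} \label{sec wiring}

Theorem \ref{thm gadget} lets us forget the matchings, and work only with the curves traced by their differences.

A {\bf wiring} over $\F^L$ has finitely many disjoint oriented circles, called {\bf rings}. Each ring has a form on $\F^L$ as its label, and carries a finite nonempty set of marked points, called {\bf sites}. The sites cut the rings into {\bf pieces}. Each site has two {\bf ends}: the incoming end, where a piece arrives, and the outgoing end, where a piece leaves.

The sites are partitioned into {\bf switches}. A switch may have several sites on the same ring. Each switch has a rule, which assigns to every subset $A$ of its sites a pairing of the $2|A|$ ends of these sites.

Given $z\in\F^L$, a ring is {\bf lit} if its label takes the value $1$ at $z$. Its sites and pieces are then also called lit. Take all lit pieces. At each switch, glue their ends by the pairing that the rule assigns to the set of lit sites. Every end is glued to exactly one other end, so we get a disjoint union of circles.

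\begin{definition}
A wiring is unicursal if, for every $z\neq 0$, this gluing gives exactly one circle.
\end{definition}

When describing a rule, we only treat the subsets that are the set of lit sites for some $z$. Other subsets get arbitrary pairings.

\begin{theorem} \label{thm wiring}
There is an absolute constant $K$ with the following property. If a unicursal wiring over $\F^L$ has $m$ switches, each with at most $7$ sites, then some graph with at most $Km$ vertices has a clique of $2^L$ perfect matchings.
\end{theorem}

\begin{proof}
Consider one switch. Let its ends be the ports. For each subset $A$ of its sites, let the set of ends of $A$ be a state. For the states of two different subsets $A$ and $A'$, prescribe the pairing that the rule assigns to $A\sd A'$. Theorem \ref{thm gadget} gives a gadget. There are only finitely many rules on at most $7$ sites, so the number of its vertices is bounded by a constant $K$.

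Take the disjoint union of the gadgets of all switches. For each piece, add an edge between the two ports at its ends. Each port is incident to exactly one of these new edges.

For $x\in\F^L$, let $M(x)$ contain the edges of the pieces lit at $x$. In each gadget, let it also contain the matching for the set of sites lit at $x$. This matching misses exactly the ports covered from outside, so $M(x)$ is a perfect matching.

Let $x\neq y$ and $z=x+y$. Labels are linear, so a ring is lit at $z$ if and only if it is lit at exactly one of $x$ and $y$. Hence the edges of $M(x)\sd M(y)$ outside the gadgets are the pieces lit at $z$. If a switch has no site lit at $z$, the two matchings agree in its gadget. Otherwise their difference in the gadget consists only of paths, which realize the pairing for the sites lit at $z$. Since the wiring is unicursal, $M(x)\sd M(y)$ is a single cycle. So the $2^L$ matchings are distinct, and they form a clique by Theorem \ref{thm adjacent}.
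\end{proof}

\section{Pointer network} \label{sec network}

We now construct a unicursal wiring with $L^{1+o(1)}$ switches. The intermediate object is a kind of branching program, in which a walk visits only lit nodes.

A {\bf pointer network} over $\F^L$ is a finite directed graph without loops. Each node $v$ has two forms, its {\bf label} $\lambda_v$ and its {\bf test} $\mu_v$. It has at most one outgoing arc of each of the following two kinds.
\begin{itemize}
\item A {\bf default arc}, whose head has label $\lambda_v$.
\item A {\bf jump arc}, whose head has label $\lambda_v$ or $\mu_v$.
\end{itemize}

Given $z$, the node $v$ is lit if $\lambda_v(z)=1$. If $v$ is lit, its default arc is {\bf active} when $\mu_v(z)=0$, and its jump arc is active when $\mu_v(z)=1$. No other arc is active. By the conditions on the heads, an active arc always leads to a lit node.

The network is {\bf acyclic} if the active arcs have no directed cycle, for every $z$. The lit nodes and the active arcs then form a forest. Each of its trees is directed towards a {\bf root}, which is a lit node with no active outgoing arc.

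\begin{definition}
A gathering network is an acyclic pointer network with a set of special nodes, called anchors, such that the following hold.
\begin{enumerate}
\item Every form used as a label or a test is the label of some anchor.
\item For every $z\neq 0$, at least one anchor is lit, and all lit anchors are in the same tree.
\end{enumerate}
\end{definition}

We call the tree containing the lit anchors the {\bf main tree}. There may be many other trees.

\subsection{Tour}

The first tool lets a root visit its whole tree. It is the traversal of a forest of configurations used in \cite{Sipser,LMT}. We need to check that it respects the conditions on labels.

\begin{lemma} \label{lem tour}
Let $D$ be an acyclic pointer network with $N$ nodes. There is an acyclic pointer network $T$ with at most $3N$ nodes, which uses only forms of $D$, and has the following property. To each node $v$ of $D$ corresponds its own node $\hat v$ of $T$ with the same label. For every $z$ and every root $r$ of $D$, the walk along active arcs from $\hat r$ visits $\hat v$ for all $v$ in the tree of $r$.
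\end{lemma}

\begin{proof}
For a node $v$, list the arcs entering it as $e_1,\ldots,e_k$. Make copies $v_0,\ldots,v_k$ of $v$, all with label $\lambda_v$, and put $\hat v=v_0$. As $D$ has at most $2N$ arcs, there are at most $3N$ copies in total.

Let $u$ be the tail of $e_i$. When $v$ is lit, we want $v_{i-1}$ to point to $u_0$ if $e_i$ is active, and to $v_i$ otherwise. There are two cases.
\begin{itemize}
\item Suppose $\lambda_u=\lambda_v$. Then $\mu_u$ decides whether $e_i$ is active. Give $v_{i-1}$ the test $\mu_u$. Both heads have label $\lambda_v$, so either of them is allowed for either kind of arc.
\item Suppose $\lambda_u\neq\lambda_v$. Then $e_i$ is a jump arc and $\mu_u=\lambda_v$. So $e_i$ is active exactly when $u$ is lit. Give $v_{i-1}$ the test $\lambda_u$, a jump arc to $u_0$, and a default arc to $v_i$.
\end{itemize}
Give the last copy $v_k$ the test $\mu_v$. If an arc leaving $v$ is the $j$th arc entering $w$, give $v_k$ an arc of the same kind to $w_j$.

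Fix $z$. By induction on the height of a lit node $v$, the walk from $v_0$ reaches the last copy of $v$, and up to that moment it passes exactly once through each copy of each node in the subtree of $v$. The last copy of a root has no active outgoing arc. Hence the copies of the nodes of each tree form one directed path, which starts at $\hat r$. This proves both the visiting property and acyclicity.
\end{proof}

\subsection{Merge}

We combine $b$ networks on disjoint blocks of variables. The root of each main tree makes a tour of that tree, and looks for evidence that an earlier block is nonzero.

\begin{lemma} \label{lem merge}
Suppose a gathering network $D$ over $\F^m$ has at most $N$ nodes, and the labels of its anchors include an intersecting set $\mathcal{C}$ of at most $R$ forms. Then for every $b\geq 2$, there is a gathering network over $\F^{bm}$ with at most $4bN+11b^2R$ nodes, whose anchor labels include an intersecting set of at most $5bR$ forms.
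\end{lemma}

\begin{proof}
Write $z=(z^1,\ldots,z^b)$. For $c\in\mathcal{C}$, fix an anchor $a_c$ of $D$ with label $c$. We first make two construction steps.

\begin{enumerate}
\item For each $j$, let $D^j$ be a copy of $D$ whose forms are evaluated at $z^j$, and let $T^j$ be its tour from Lemma \ref{lem tour}. The anchors are those of $D^1,\ldots,D^b$. Whenever a node $v$ of $D^j$ lacks an arc of some kind, add an arc of that kind from $v$ to $\hat v$. Thus each root $r$ of $D^j$ now points to $\hat r$.

\item For each $j\geq 2$ and each $c\in\mathcal{C}$, let $w_j$ be the node of $T^j$ that corresponds to the copy $a_c^j$ of $a_c$. Add nodes $w_1,\ldots,w_{j-1}$ with label $c(z^j)$, and redirect all arcs entering $w_j$ to $w_1$. For $i<j$, give $w_i$ the test $c(z^i)$, a jump arc to $a_c^i$, and a default arc to $w_{i+1}$. We call these jump arcs exits.
\end{enumerate}

Let part $j$ consist of $D^j$, $T^j$ and the nodes inserted in $T^j$. The only arcs between different parts are exits, and they lead to parts of smaller index. Inside part $j$, no arc returns from the tour to $D^j$, and the second step only replaces nodes of the tour by directed paths. So the network is acyclic.

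Let $z\neq 0$, and let $h$ be the smallest index with $z^h\neq 0$. Part $j$ has lit anchors if and only if $z^j\neq 0$. In that case, the walks from all its lit anchors pass through the root of the main tree of $D^j$, and then follow the tour of this tree.

No exit of part $h$ is active, so all lit anchors of this part lead to one root $\rho$. Now let $j>h$ and $z^j\neq 0$. Some $c\in\mathcal{C}$ has $c(z^j)=c(z^h)=1$. The anchor $a_c^j$ is lit, so it lies in the main tree of $D^j$. Unless the walk has taken an exit earlier, it reaches the nodes inserted for $c$, and takes an exit at or before $w_h$. In either case it arrives at a lit anchor of an earlier part. By induction on $j$, every lit anchor leads to $\rho$. The tests of the inserted nodes are labels of anchors, so we have a gathering network. It has at most $4bN+b^2R$ nodes.

It remains to add an intersecting set. Suppose $a'$ and $a''$ are anchors with labels $\lambda'$ and $\lambda''$. Add an anchor $v$ and an ordinary node $v'$, both with label $\lambda'+\lambda''$. Give $v$ the test $\lambda'$, a jump arc to $a'$ and a default arc to $v'$. Give $v'$ the test $\lambda''$ and a jump arc to $a''$. If $v$ is lit, exactly one of $a',a''$ is lit, and $v$ leads to it. No old node points to a new node. So the network is still gathering, and the sum of two anchor labels has become an anchor label at the cost of two nodes.

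Take $\mathcal{G}$ from Lemma \ref{lem small code}. Lemma \ref{lem product code} gives an intersecting set of at most $5bR$ forms. Each is a nonempty sum of at most $b$ anchor labels $c(z^j)$. Adding all of them costs at most $10b^2R$ nodes.
\end{proof}

\begin{theorem} \label{thm network}
For all $b\geq 2$ and $d\geq 0$, there is a gathering network over $\F^{b^d}$ with at most $11b(5b)^d$ nodes.
\end{theorem}

\begin{proof}
We use induction on $d$, and also maintain an intersecting set of at most $(5b)^d$ anchor labels. For $d=0$, take a single anchor with no arcs, whose label and test are the only coordinate. The induction step is Lemma \ref{lem merge}, because
\[4b\cdot 11b(5b)^d+11b^2(5b)^d=11b(5b)^{d+1}. \qedhere\]
\end{proof}

\subsection{Pointer network and wiring}

It is easy to turn each tree into one circle. The difficulty is to attach every other tree to the main tree, although a switch cannot tell which tree it is in. If the main tree were attached to itself in the same way, its circle could split into two. This is where we use the three pairings of four points.

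\begin{theorem} \label{thm network wiring}
If there is a gathering network over $\F^L$ with $N$ nodes, then there is a unicursal wiring over $\F^L$ with at most $12N$ switches, each with at most $7$ sites.
\end{theorem}

\begin{proof}
For each form $\lambda$ of the network, fix an anchor $a(\lambda)$ with this label. For each node $v$, take five rings $v^0,\ldots,v^4$ with label $\lambda_v$. There are three kinds of switches.
\begin{itemize}
\item For each arc from $u$ to $v$ and each $i\in\{0,\ldots,4\}$, an arc switch has sites on $u^i$ and $v^i$, and a reading site on $a(\mu_u)^0$.
\item For each anchor $v$, an anchor switch has one site on each of $v^0,\ldots,v^4$.
\item For each node $v$, a root switch has one site on each of $v^0,\ldots,v^4$, a further site on $a(\lambda_v)^0$, and a reading site on $a(\mu_v)^0$.
\end{itemize}
This gives at most $10N+N+N$ switches. On the four rings $v^1,\ldots,v^4$, we place the corresponding sites in the same cyclic order. The order on $v^0$ is arbitrary.

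The lit sites of an arc switch determine whether its arc is active. The lit sites of a root switch determine whether its node is a root. So the rules may depend on these facts. Unless stated otherwise, a rule glues the two ends of a lit site back to each other. In particular, it always does so at a reading site.

Fix $z\neq 0$. We describe the rules in three stages, and follow the circles through each stage.

{\it Arcs.} If the arc from $u$ to $v$ is active, its $i$th switch glues the incoming end on $u^i$ to the outgoing end on $v^i$, and the incoming end on $v^i$ to the outgoing end on $u^i$. Applied to two different oriented circles, this operation makes one oriented circle. The active arcs form a forest. So for each tree $\tau$ and each $i$, the rings $v^i$ with $v\in\tau$ become one oriented circle $C_i(\tau)$.

The stations of $\tau$ are the anchor switches of its anchors, and the root switch of its root. The circles $C_1(\tau),\ldots,C_4(\tau)$ are built identically. Each passes once through every station of $\tau$, and they do so in the same cyclic order. The stations cut them into segments. A segment runs from one station to the next, and has four strands numbered $1,2,3,4$.

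{\it Caps.} At a station, the incoming ends of the four strands are glued in two pairs, and so are the outgoing ends. We call these pairs caps. They are given by the following table.
\[
\begin{array}{c|cc}
 & \text{incoming ends} & \text{outgoing ends}\\ \hline
\text{anchor switch} & 13,\ 24 & 12,\ 34\\
\text{root switch} & 12,\ 34 & 14,\ 23
\end{array}
\]
A segment now forms one circle if the pairings at its start and its finish are different. It forms two circles if they are equal.

{\it Bands.} A band between a cap and a site undoes the gluing of the cap and the gluing of the site. It glues the two ends of the cap to the two ends of the site instead, in either of the two possible ways. If the cap and the site lie on different circles, a band makes one circle out of these two. We use the following bands.
\begin{itemize}
\item At the anchor switch of a lit anchor $v$, the outgoing cap $12$ has a band to the site on $v^0$.
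\item At the root switch of a root $v$, the outgoing cap $14$ has a band to the site on $v^0$. The incoming cap $34$ has a band to the further site on $a(\lambda_v)^0$.
\end{itemize}
This completes the rules. Each of them pairs only ends of its own switch.

Let $\tau_0$ be the main tree. For every root $v$, the anchor $a(\lambda_v)$ is lit, so the further site lies on $C_0(\tau_0)$. Consider the graph whose vertices are the circles present after the second stage, and whose edges are the bands. Its vertices are the circles $C_0(\tau)$ and the circles of the segments. There are three types of segments.

\begin{enumerate}
\item A segment of $\tau_0$ finishes at an anchor switch. Its pairing there is $13,24$, which differs from both possible pairings at its start. It forms one circle. This circle has exactly one band, at its start, and the band goes to $C_0(\tau_0)$.

\item A segment of $\tau_0$ finishes at the root switch. Since $\tau_0$ contains an anchor, the segment starts at an anchor switch. Both pairings are $12,34$, so it forms two circles. The circle of strands $1,2$ has exactly one band, at its start. The circle of strands $3,4$ has exactly one band, at its finish. Both bands go to $C_0(\tau_0)$.

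\item A tree $\tau\neq\tau_0$ contains no anchor. Its only segment starts and finishes at its root switch, with pairings $14,23$ and $12,34$. It forms one circle, with one band to $C_0(\tau)$ and one band to $C_0(\tau_0)$.
\end{enumerate}

These are all the bands. So the graph of circles and bands is a tree. If we make the bands one at a time, each joins two different circles, and in the end exactly one circle remains.
\end{proof}

\section{Clique number} \label{sec clique}

We begin with the bipartite case. The proof is a rank argument in the style of Berlekamp's oddtown theorem \cite{Berlekamp}. The relation between the sign of a cycle and its length was used in \cite{HLSS} to construct independent sets.

\begin{theorem} \label{thm birkhoff}
Let $n\geq 2$. If $n$ is odd, then $\omega_B(n)\leq (n-1)^2+2$. If $n$ is even, then $\omega_B(n)\leq (n-2)^2+2$. Hence $\omega_B(n)=\Theta(n^2)$.
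\end{theorem}

\begin{proof}
Permutations act on $\F^n$ by permuting coordinates. The subspace $E$ of vectors of even weight is invariant. If $n$ is odd, let $V=E$. If $n$ is even, $E$ contains the all one vector $\mathbf{1}$, and we let $V=E/\langle\mathbf{1}\rangle$. The dimension $k$ of $V$ is $n-1$ or $n-2$ respectively. Let $\rho(\sigma)$ be the $k\times k$ matrix of $\sigma$ on $V$, in a fixed basis.

All equations below are over $\F$. The trace of $\sigma$ on $\F^n$ is its number of fixed points. The action on each of the one dimensional spaces $\F^n/E$ and $\langle\mathbf{1}\rangle$ is trivial. To pass to $V$, we remove one of them when $n$ is odd, and both when $n$ is even. So $\tr\rho(\sigma)$ is the number of fixed points plus $n$, which is the parity of the number of moved points.

Let $s(\sigma)$ be $0$ for an even permutation and $1$ for an odd one. A cycle of length $\ell\geq 2$ has $\tr\rho=\ell$ and $s=\ell-1$, so $\tr\rho+s=1$. The identity has $\tr\rho+s=0$. Therefore, for any two members $\sigma,\tau$ of a clique,
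\[\tr\big(\rho(\sigma^{-1})\rho(\tau)\big)+\big(s(\sigma)+1\big)+s(\tau)=
\begin{cases} 1 & \text{if } \sigma=\tau,\\ 0 & \text{if } \sigma\neq\tau. \end{cases}\]

Regard both sides as matrices with row index $\sigma$ and column index $\tau$. The trace equals $\sum_{i,j}\rho(\sigma^{-1})_{ij}\,\rho(\tau)_{ji}$, so it contributes rank at most $k^2$. Each of the other two terms contributes rank at most $1$. The right side is an identity matrix. Hence the clique has at most $k^2+2$ members. Theorem \ref{thm known lower} gives the lower bound of the same order.
\end{proof}

For $n=2,\ldots,7$, the values of $\omega_B(n)$ given in \cite{HLSS} are $2,6,6,13,18,23$. So Theorem \ref{thm birkhoff} is exact for $n=2,3,4,6$.

For general graphs, we put together the results of Sections \ref{sec wiring} and \ref{sec network}.

\begin{theorem} \label{thm general}
For all sufficiently large even $n$,
\[2^{\,n/2^{6\sqrt{\log n}}}\leq\omega_M(n)\leq 2^{n/2}n^2.\]
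Hence $\omega_M(n)=2^{n^{1-o(1)}}$.
\end{theorem}

\begin{proof}
Let $d\geq 1$, $b=2^d$ and $L=b^d=2^{d^2}$. Theorem \ref{thm network} gives a gathering network over $\F^L$ with at most $11\cdot 10^dL$ nodes. By Theorems \ref{thm network wiring} and \ref{thm wiring}, some graph with at most $132K\cdot 10^dL$ vertices has a clique of size $2^L$.

Choose the largest $d$ with $132K\cdot 10^d\,2^{d^2}\leq n$. Then $\omega_M(n)\geq 2^L$ and $d\leq\sqrt{\log n}$. By maximality,
\[n<132K\cdot 10^{d+1}\,2^{(d+1)^2}=2640K\cdot 40^d\,L.\]
Since $40<2^6$, we get $L\geq n/2^{6\sqrt{\log n}}$ for large $n$.

For the upper bound, let $\mathcal{F}$ be a clique of $K_n$. There are at most $2^n$ sets $U$ of $n/2$ vertices. For each perfect matching, exactly $2^{n/2}$ of these sets contain one end of every matching edge. So some $U$ has this property for at least $2^{-n/2}|\mathcal{F}|$ members of $\mathcal{F}$. They form a clique of the complete bipartite graph between $U$ and its complement. By Theorem \ref{thm birkhoff}, there are at most $n^2$ of them.
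\end{proof}

Theorem \ref{thm general} also shows that Theorem \ref{thm birkhoff} depends on there being exactly one cycle. Regard a perfect matching of $K_n$ as an involution without fixed points. If two matchings differ in one cycle of length $2\ell$, the product of their involutions consists of two cycles of length $\ell$ and fixed points. Hence there are $2^{n^{1-o(1)}}$ permutations of $n$ points for which every quotient of two distinct members has exactly two nontrivial cycles.

Two finer questions are not answered here. The ratio $\omega_B(n)/n^2$ lies asymptotically between $1/4$ and $1$, and we do not know its limit, or whether it has one. We also do not know whether $\omega_M(n)=2^{\Omega(n)}$. The gadgets and the wiring lose only constant factors. The rest of the loss comes from Lemma \ref{lem merge}, which costs a constant factor at every level of the recursion. A gathering network over $\F^L$ with $O(L)$ nodes would remove it.

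\end{document}
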